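\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}

\title[The Poisson limit for records]{A Short Proof of the Poisson Limit for Records in the Infinite Occupancy Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
Balls are placed independently in infinitely many boxes, and an {\it $r$-record} occurs whenever the content of a box rises to $r$. Derbazi, Gnedin and Marynych proved that on a local time scale the $r$-records are asymptotically Poisson. We give a short proof. The later arrivals to the boxes that hold $r-1$ balls at a given time form, conditionally, an exact Poisson process, and a variance estimate and a union bound do the rest. The same argument covers joint convergence and, without de-Poissonisation, the discrete-time model. We also show that the regularity assumption of the theorem cannot be dropped.
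\end{abstract}

\maketitle

\section{Introduction}

In Karlin's occupancy scheme~\cite{Karlin} every ball chooses box $j$ with probability $p_j>0$, $j\geq1$, independently of the other balls. Most of the theory concerns the number of boxes with a given content; see~\cite{GBarbour, Ben, GHP}. Derbazi, Gnedin and Marynych~\cite{DGM} studied instead the {\it $r$-records}, the times at which some box gets its $r$th ball. Their main theorem says that if the mean number of boxes with $r$ balls tends to infinity and does not vary too abruptly, then the $r$-records following a large time $t$, rescaled to unit rate, converge to a Poisson process. Point process limits in other regimes are found in~\cite{Ilienko} for equiprobable boxes and in~\cite{GW} for $r$ growing with time.

The proof in~\cite{DGM}, the only one we know of, deals separately with the number of records in a time window and with their positions. The number is handled by a Stein--Chen bound, an inequality between mean counts of different orders and a two-sided expansion of the expectation. The positions need a lemma on repeated hits and the mixed binomial characterisation of the Poisson process. Joint convergence in $r$ is obtained from the limit theorem for superpositions of independent point processes. The passage to discrete time takes a truncation of the popular boxes, a total variation comparison from~\cite{GBarbour} and a sandwich argument.

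In this note all these steps are replaced by one device. We freeze the set of boxes that hold $r-1$ balls at time $t$, and count {\it every} later ball falling in this set. Given the past, these balls form an exactly homogeneous Poisson process, so no Poisson limit theorem is needed. It remains to see that the rate is concentrated and that, within the window, these balls are likely to be precisely the $r$-records. Both facts are read from a single identity. The frozen sets for different $r$ are disjoint, which explains the asymptotic independence. In discrete time the Poisson process becomes a sequence of Bernoulli trials with a common success probability.

The closest precedent is the conditional limit theorem in~\cite[Section 5]{DGM}, where the boxes with $r-1$ balls are already singled out and Chebyshev's inequality is applied to a conditional mean. That argument counts boxes rather than balls, and so it returns to the Stein--Chen bound and to the proof of the main theorem. Under regular variation, \cite[Section 9]{DGM} compares the records with another process of balls, defined by the allocation at the end of the window. The total probability of the frozen set is the quantity estimated by the Good--Turing formula~\cite{Good}, and its moments are well understood~\cite{Ben}. For $r=1$ it is the missing mass, which was studied by a Poisson embedding in~\cite{LGR}.

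Sections~\ref{setup} and~\ref{main} contain the complete proof of the main theorem, \cite[Theorem 1]{DGM}, together with its conditional form. Sections~\ref{multi} and~\ref{discrete} recover Theorems 2--4 of that paper. In the last section we answer a question left open there about the regularity assumption. No result of~\cite{DGM} is used in the proofs.

\section{Poissonised setup}\label{setup}

Let the balls arrive at the epochs of a unit rate Poisson process. The contents of the boxes $P_j(t)$, $j\geq1$, are then independent Poisson processes with rates $p_j$, and we write $\mathcal F_t$ for their history up to time $t$. Put $\pi_m(x):=e^{-x}x^m/m!$. The mean number of boxes with exactly $r\geq1$ balls,
$$
\Phi_r(t):=\sum_{j\geq1}\pi_r(tp_j),
$$
is finite and continuous because $\pi_r(x)\leq x$. Comparing the two sides term by term, we have for $m\geq0$, $k\geq1$ and $t,h>0$
\begin{equation}\label{id}
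\sum_{j\geq1}\pi_m(tp_j)\,\frac{(hp_j)^k}{k!}=\binom{m+k}{k}\left(\frac ht\right)^k\Phi_{m+k}(t).
\end{equation}
Fix $r\geq1$ and set
$$
f=f_r(t):=\frac{t}{r\Phi_r(t)},\qquad
\varepsilon=\varepsilon_r(t):=\frac{(r+1)\,\Phi_{r+1}(t)}{r\,\Phi_r^2(t)}.
$$
For $m=r-1$, $h=f$ and $k=1,2$ the identity becomes
\begin{equation}\label{moments}
\sum_{j\geq1}fp_j\,\pi_{r-1}(tp_j)=1,\qquad
\sum_{j\geq1}(fp_j)^2\,\pi_{r-1}(tp_j)=\varepsilon.
\end{equation}

Let $B_r$ be the point process of $r$-records. A hat will indicate that a process is viewed from time $t$ in time units $f$, thus
$$
\widehat B_r(\theta):=B_r((t,\,t+\theta f]),\quad\theta\geq0.
$$
Convergence in distribution refers to the vague topology on point measures or, equivalently, to the $J_1$-topology on counting functions. For a homogeneous Poisson limit it amounts to convergence of the joint law of the counts in any finite collection of bounded intervals~\cite[Section 11.1]{Daley}.

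The assumptions of~\cite{DGM} are that $\Phi_r(t)\to\infty$ as $t\to\infty$, and that one of the following two conditions holds:
\begin{gather}
\Phi_r(t+\theta f)/\Phi_r(t)\to1\quad\text{for }\theta>0,\label{A}\\
\Phi_{r+1}(t)/\Phi_r^2(t)\to0.\label{B}
\end{gather}
The second says that $\varepsilon\to0$, and it is the only one we have to consider.

\begin{lemma}\label{AB}
If $\Phi_r(t)\to\infty$ and \eqref{A} holds for some $\theta>0$, then \eqref{B} holds.
\end{lemma}

\begin{proof}
Let $h=\theta f_r(t)$ and $s=t+h$, so that $s\sim t$. By $e^x\geq1+x$ and \eqref{id},
$$
\left(\frac st\right)^r\Phi_r(t)=\sum_{j\geq1}\pi_r(sp_j)\,e^{hp_j}
\geq\Phi_r(s)+(r+1)\,\frac hs\,\Phi_{r+1}(s).
$$
Divide by $\Phi_r(s)$. The left side then tends to $1$, and $h/s\sim\theta/(r\Phi_r(s))$, whence $\varepsilon_r(s)\to0$ as $t\to\infty$. This suffices, since $s\geq t$ is continuous in $t$ and therefore runs through all large values.
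\end{proof}

\section{Poisson approximation by freezing}\label{main}

\begin{theorem}\label{T1}
For every $t>0$ there is, on an enlarged probability space, a unit rate Poisson process $\Pi$ independent of $\mathcal F_t$, such that for all $\theta>0$
\begin{equation}\label{bound}
\PP\big[\widehat B_r\neq\Pi\text{ on }[0,\theta]\big]
\leq\theta\sqrt{\varepsilon}+\frac{\theta^2\varepsilon}{2}+\frac{e^\theta}{\Phi_r(t)}.
\end{equation}
Consequently, when $\Phi_r(t)\to\infty$, each of \eqref{A} and \eqref{B} implies that $\widehat B_r$ converges in distribution to a unit rate Poisson process as $t\to\infty$.
\end{theorem}

\begin{proof}
Define the frozen set and its mass by
$$
J_r:=\{j:P_j(t)=r-1\},\qquad M_r:=\sum_{j\in J_r}p_j,
$$
and let $C_r$ be the point process of all arrivals after time $t$ to the boxes of $J_r$. Given $\mathcal F_t$, the process $\widehat C_r$ is Poisson with rate $fM_r$. Bring this rate to $1$, by thinning if $fM_r>1$ and by adding independent Poisson points if $fM_r<1$, and call the result $\Pi$. Given $\mathcal F_t$ it is unit rate Poisson, hence it is independent of $\mathcal F_t$.

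The events $\{j\in J_r\}$ are independent and have probabilities $\pi_{r-1}(tp_j)$, so \eqref{moments} gives $\EE[fM_r]=1$ and ${\rm Var}[fM_r]\leq\varepsilon$. The mean number of points removed or added in $[0,\theta]$ is therefore
\begin{equation}\label{rate}
\theta\,\EE|fM_r-1|\leq\theta\sqrt\varepsilon.
\end{equation}

Now let $h=\theta f$. The processes $B_r$ and $C_r$ coincide on $(t,t+h]$ unless, within this window, a box of $J_r$ receives at least two balls, or a box with $P_j(t)=r-k$, $2\leq k\leq r$, receives at least $k$ balls. The number $N_j$ of arrivals to box $j$ in the window is independent of $\mathcal F_t$, and
\begin{equation}\label{tail}
\PP[N_j\geq k]\leq\EE\binom{N_j}{k}\leq\frac{(hp_j)^k}{k!}.
\end{equation}
Summing over the boxes with the help of \eqref{moments} and \eqref{id}, we get
\begin{equation}\label{union}
\PP\big[\widehat B_r\neq\widehat C_r\text{ on }[0,\theta]\big]
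\leq\frac{\theta^2\varepsilon}{2}+\sum_{k=2}^r\binom rk\frac{\theta^k}{r^k\,\Phi_r^{k-1}(t)}
\leq\frac{\theta^2\varepsilon}{2}+\frac{e^\theta}{\Phi_r(t)}.
\end{equation}
The last step assumes $\Phi_r(t)\geq1$; otherwise \eqref{bound} is trivial. Adding \eqref{rate} and \eqref{union} proves \eqref{bound}, and the convergence follows by Lemma~\ref{AB}.
\end{proof}

The conditional limit theorem of~\cite[Section 5]{DGM} is contained in this statement. Indeed, $\Pi$ is independent of $\mathcal F_t$, so on $[0,\theta]$ the total variation distance between the law of $\widehat B_r$ given $\mathcal F_t$ and the law of $\Pi$ is at most $\PP[\widehat B_r\neq\Pi\text{ on }[0,\theta]\,|\,\mathcal F_t]$. By \eqref{bound} this tends to zero in mean.

\section{Records of several types}\label{multi}

To view different types of records together, we let the hats refer to a common time unit $g=g(t)$.

\begin{theorem}\label{T2}
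Let $R\subseteq\mathbb N$. Suppose that for every $r\in R$ we have $\Phi_r(t)\to\infty$, one of \eqref{A} and \eqref{B}, and $g/f_r\to\rho_r\in(0,\infty)$. Then the joint limit in distribution of $\widehat B_r$, $r\in R$, is a family of independent Poisson processes with rates $\rho_r$.
\end{theorem}

\begin{proof}
We may take $R$ finite. Eventually $\theta g\leq2\rho_r\theta f_r$, so \eqref{union} allows us to replace each $\widehat B_r$ by $\widehat C_r$ on $[0,\theta]$. The sets $J_r$ are disjoint. Hence, given $\mathcal F_t$, the $\widehat C_r$ are independent Poisson processes, and by \eqref{rate} their rates $gM_r$ converge in probability to $\rho_r$.
\end{proof}

To deduce \cite[Theorem 2]{DGM}, with regular variation understood as in Section 6.1 of that paper, recall the following asymptotics from~\cite[Propositions 17--19]{GHP}. Here $\ell$ is slowly varying, $x\to0+$, and $\Phi:=\sum_{r\geq1}\Phi_r$.
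\begin{itemize}
\item[(i)] If $|\{j:p_j\geq x\}|\sim x^{-\alpha}\ell(1/x)$ with $0<\alpha<1$, which is equivalent to $\Phi(t)\sim\Gamma(1-\alpha)t^\alpha\ell(t)$, then $\Phi_r(t)\sim\alpha\Gamma(r-\alpha)t^\alpha\ell(t)/r!$ for $r\geq1$.
\item[(ii)] If $|\{j:p_j\geq x\}|\sim x^{-1}\ell(1/x)$, then $\Phi_r(t)\sim t\ell(t)/(r(r-1))$ for $r\geq2$.
\item[(iii)] If $\sum_{j:p_j\leq x}p_j\sim x\ell(1/x)$ with $\ell(t)\to\infty$, then $\Phi_r(t)\sim\ell(t)/r$ for $r\geq1$.
\end{itemize}
In each case $\Phi_r\to\infty$ and $\Phi_{r+1}/\Phi_r$ has a finite limit, so \eqref{B} holds. Theorem~\ref{T2} applies with $g$ equal to $t/\Phi(t)$, $t/\Phi_2(t)$ and $t/\Phi_1(t)$, respectively, and the rates are
$$
\rho_r=\frac{\alpha\Gamma(r-\alpha)}{(r-1)!\,\Gamma(1-\alpha)},\qquad
\rho_r=\frac2{r-1},\qquad\rho_r=1.
$$

\section{The discrete-time model}\label{discrete}

Now let ball $n$ be thrown at time $n$. We define $P_j,B_r,J_r,M_r$ and $C_r$ as before, with $t=n$, while $\Phi_r$, $f$ and $\varepsilon$ remain the functions of Section~\ref{setup}. The only new point is that the boxes are dependent, and this matters only for the second moment of $M_r$.

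\begin{lemma}\label{L2}
If $\Phi_r(n)\to\infty$ and $\varepsilon\to0$, then in the discrete-time model $fM_r\to1$ in probability, and $\PP[B_r\neq C_r\text{ on }(n,n+\theta f]]\to0$ for every $\theta>0$.
\end{lemma}

\begin{proof}
Write $a_j:=\pi_{r-1}(np_j)$. By dominated convergence $1/f=\sum_jp_ja_j\to0$. Insert in the binomial and trinomial probabilities the inequalities
$$
1-p\leq e^{-p},\qquad(1-p)^n\geq e^{-np}(1-p^2)^n\geq e^{-np}(1-np^2),
$$
and $(n-m)^m\leq n!/(n-m)!\leq n^m$. For $n\geq2r$ this yields
\begin{align}
\PP[P_j(n)=m]&\leq e^r\,\pi_m(np_j),\quad 0\leq m<r,\label{d1}\\
\PP[i,j\in J_r]&\leq a_ia_j\,e^{2r(p_i+p_j)},\quad i\neq j,\label{d2}\\
\PP[j\in J_r]&\geq(1-r/n)^r\,(1-np_j^2)\,a_j.\label{d3}
\end{align}
The variable $N_j$ is now Binomial$(\lfloor h\rfloor,p_j)$ and still satisfies \eqref{tail}. By \eqref{d1}, the bound \eqref{union} holds with an extra factor $e^r$, which proves the second claim.

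For the first, use \eqref{d1}, \eqref{d2}, \eqref{moments} and $e^{2rp}\leq1+e^{2r}p$ for $p\in[0,1]$ to get
$$
\EE[(fM_r)^2]\leq e^r\varepsilon+\Big(\sum_{j\geq1}fp_ja_je^{2rp_j}\Big)^2
\leq e^r\varepsilon+\Big(1+\frac{e^{2r}\varepsilon}{f}\Big)^2\to1.
$$
Further, $fnp_j^2a_j=(r+1)\pi_{r+1}(np_j)/\Phi_r(n)\leq(r+1)/\Phi_r(n)$, so \eqref{d3}, \eqref{moments} and $\sum_jp_j=1$ give
$$
\EE[fM_r]\geq\Big(1-\frac rn\Big)^r\Big(1-\frac{r+1}{\Phi_r(n)}\Big)\to1.
$$
Together these imply $\EE[(fM_r-1)^2]\to0$.
\end{proof}

The next result includes Theorems 3 and 4 of~\cite{DGM}.

\begin{theorem}\label{T3}
The convergence statements of Theorems~{\rm\ref{T1}} and~{\rm\ref{T2}} hold, under the same assumptions, in the discrete-time model.
\end{theorem}

\begin{proof}
It is enough to treat Theorem~\ref{T2} with finite $R$, since the choice $R=\{r\}$, $g=f_r$ gives the other statement. By Lemmas~\ref{AB} and~\ref{L2} we may replace $\widehat B_r$ by $\widehat C_r$, and $gM_r\to\rho_r$ in probability, where $g\to\infty$. Given the first $n$ balls, the later ones fall independently in the disjoint sets $J_r$ with probabilities $M_r$. So the count vectors of $(\widehat C_r,\,r\in R)$ over disjoint intervals are conditionally independent, and for an interval of length $u$ the conditional generating function is
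$$
\Big(1+\sum_{r\in R}M_r(z_r-1)\Big)^{ug+O(1)}\to\exp\Big(u\sum_{r\in R}\rho_r(z_r-1)\Big),\quad z_r\in[0,1],
$$
the limit being in probability. Bounded convergence removes the conditioning.
\end{proof}

\section{Necessity of the regularity condition}

We return to continuous time. This section is not needed for the proofs above; it shows that \eqref{A} and \eqref{B} can be neither weakened nor omitted.

\begin{prop}\label{nec}
If $\Phi_r(t)\to\infty$, then each of \eqref{A} and \eqref{B} is equivalent to the convergence of $\widehat B_r$, in time units $f_r$, to a unit rate Poisson process.
\end{prop}

\begin{proof}
In view of Lemma~\ref{AB} and Theorem~\ref{T1} we only need to derive \eqref{A} from the convergence. The $r$th arrival to box $j$ has density $p_j\pi_{r-1}(up_j)$, so $B_r$ has intensity $r\Phi_r(u)/u$. Since $\Phi_r(u)/u^r$ decreases and $f/t\to0$,
$$
\EE[\widehat B_r(\theta+1)-\widehat B_r(\theta)]\leq(1+o(1))\,\frac{\Phi_r(t+\theta f)}{\Phi_r(t)}\leq1+o(1).
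$$
By Fatou's lemma the lower limit of the left side is at least $1$.
\end{proof}

It was left open in~\cite[Section 6]{DGM} whether $\Phi_r(t)\to\infty$ alone implies \eqref{B}, and it was shown there that $\Phi_r(t)/\log t\to\infty$ does. The answer is negative, and the logarithm is the exact threshold. The example uses blocks of equiprobable boxes, a familiar source of irregular behaviour~\cite[Section 6]{GHP}.

\begin{prop}
For every $r\geq1$ there exist $(p_j)$ such that $\liminf_{t\to\infty}\Phi_r(t)/\log t>0$ but \eqref{B} fails.
\end{prop}

\begin{proof}
Any summable rates will do, as normalising them only multiplies time by a constant. Start with $i$ boxes of rate $2^{-i}$ for each $i\geq1$. Their contribution $\sum_ii\,\pi_r(t2^{-i})$ to $\Phi_r(t)$ is of exact order $\log t$. For the lower bound take the term $i=\lceil\log_2t\rceil$, and for the upper bound use $\pi_r(x)\leq(r+1)\min(x,1/x)$.

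For each $k\geq1$ add a block of $m_k:=\lceil x_k/\pi_r(x_k)\rceil$ boxes of rate $e^{-2x_k}$, and put $t_k:=x_ke^{2x_k}$. Since $m_k=O(e^{x_k})$, we can choose $1=x_1<x_2<\cdots$ inductively so that for $k\geq2$
$$
x_k\geq m_1+\cdots+m_{k-1},\qquad t_{k-1}\,m_ke^{-2x_k}\leq2^{-k}.
$$
The rates are then summable. To $\Phi_r(t_k)$ the initial boxes contribute $O(\log t_k)=O(x_k)$, the earlier blocks at most $x_k$, block $k$ at most $x_k+1$, and the later blocks at most $1$, because $\pi_r(x)\leq x$. Thus $\Phi_r(t_k)=O(x_k)$, whereas
$$
\Phi_{r+1}(t_k)\geq m_k\,\pi_{r+1}(x_k)\geq\frac{x_k^2}{r+1}.
$$
Hence \eqref{B} fails along $(t_k)$.
\end{proof}

By Proposition~\ref{nec}, for these $(p_j)$ the process $\widehat B_r$ does not converge to the unit rate Poisson process, although $\Phi_r(t)\to\infty$.

\begin{thebibliography}{99}

\bibitem{GBarbour} A.~D.~Barbour and A.~V.~Gnedin (2009). Small counts in the infinite occupancy scheme, {\it Electron. J. Probab.} {\bf 14}, 365--384.

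\bibitem{Ben} A.~Ben-Hamou, S.~Boucheron and M.~I.~Ohannessian (2017). Concentration inequalities in the infinite urn scheme for occupancy counts and the missing mass, with applications, {\it Bernoulli} {\bf 23}, 249--287.

\bibitem{Daley} D.~J.~Daley and D.~Vere-Jones (2008). {\it An introduction to the theory of point processes}, Volume II, Springer.

\bibitem{DGM} Z.~Derbazi, A.~Gnedin and A.~Marynych (2023). Records in the infinite occupancy scheme, arXiv:2308.01739.

\bibitem{GW} J.~Garza and Y.~Wang (2026). Second-order fluctuations for a phase transition in random partitions, arXiv:2607.01946.

\bibitem{GHP} A.~Gnedin, B.~Hansen and J.~Pitman (2007). Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws, {\it Probab. Surv.} {\bf 4}, 146--171.

\bibitem{Good} I.~J.~Good (1953). The population frequencies of species and the estimation of population parameters, {\it Biometrika} {\bf 40}, 237--264.

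\bibitem{Ilienko} A.~Ilienko (2019). Convergence of point processes associated with coupon collector's and Dixie cup problems, {\it Electron. Commun. Probab.} {\bf 24}, Paper no.~51, 1--9.

\bibitem{Karlin} S.~Karlin (1967). Central limit theorems for certain infinite urn schemes, {\it J. Math. Mech.} {\bf 17}, 373--401.

\bibitem{LGR} M.~E.~Lladser, R.~Gouet and J.~Reeder (2011). Extrapolation of urn models via Poissonization: accurate measurements of the microbial unknown, arXiv:1109.2990.

\end{thebibliography}

\end{document}
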